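\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\vec{\pi}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Decay of the $\s$ oscillation and shape of the pion peak after a chiral quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hartree equations of the linear $\s$-model after a quench, keeping both the pion mass and the full back-reaction of the produced pions. For a quench of any strength we prove that the effective pion mass becomes reflectionless at late times. For a large expansion factor $\Lambda$ we prove that all but a fraction $O(\Lambda^{-1/2})$ of the energy of the $\s$ oscillation ends up in pions, and that the part still oscillating is $O(1/\Lambda)$. We also obtain the saturated pion peak in closed form. It is a semicircle spanning the amplification zone, convolved with a Breit--Wigner curve whose width is set by the initial pion gas. This shape holds up to times of order $\Lambda$, apart from a set of times of total length $O(\Lambda^{1/2}\ln\Lambda)$.
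\end{abstract}

\maketitle

\section{The model}

A fireball that cools quickly through the chiral transition leaves the order parameter far from equilibrium, and the ensuing motion of the condensate can amplify soft pions \cite{RW}. Recent studies of stochastic $O(4)$ dynamics also find such an enhancement \cite{Florio}. We are concerned with the collisionless version of the problem, as formulated by Saridakis, Antoniou, Diakonos and Tetradis \cite{SADT}. They coupled a homogeneous $\s$-field to a diluted thermal pion gas in the Hartree approximation, and found numerically that the spectrum develops a peak. They located the amplification zone analytically by dropping the back-reaction and using the motion of $\s$ in the chiral limit. Their numerical solutions end in an exchange of energy between the two fields, and they left the complete decay of $\s$ to a quantum treatment.

Other analytical treatments of the resonance also prescribe the background, and arrive at a Mathieu \cite{MM,HM} or Lam\'e \cite{BVHS,Kaiser} equation. The same is true of calculations of the decay rate of a scalar condensate \cite{Moroi,Kamada}. They give the rate of amplification, but not the spectrum that remains when it stops. Depletion has been included in a mean-field study of axion decay, where pendulum-like motion was found \cite{CMS}. Exact nonlinear results exist for integrable mean-field models, such as the Garnier and Neumann systems \cite{Chud,Cug} and the BCS model \cite{Yuz}. We know of no such integrable structure for the equations of \cite{SADT}, and of no previous derivation of their saturated spectrum.

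In this work we derive that spectrum for large expansion factors, and prove that the oscillation decays. The Lagrangian is that of \cite{SADT},
\begin{equation}
\mathcal{L}=\frac12(\partial\s)^2+\frac12(\partial\vp)^2-V,\qquad
V=\frac{\la^2}{4}(\s^2+\vp^2-v^2)^2+\frac{m_\pi^2}{2}\left[(\s-v)^2+\vp^2\right],
\end{equation}
with $m_\s^2=2\la^2v^2+m_\pi^2$. No expansion in $m_\pi$ is made.

\section{Equations of Motion}

We measure energies and inverse times in units of $\la v$. In these units the pion and $\s$ masses are $m>0$ and $M=\sqrt{2+m^2}$. We write $\s=v(1+s)$ and $\langle\vp^2\rangle=v^2Q$, and label the continuum of pion modes by $\om=\sqrt{k^2+m^2}$. With the mode functions normalised to one at $t=0$, the equations of \cite{SADT} read
\begin{eqnarray}
&&\ddot s+M^2s+Q=-3s^2-s^3-sQ,\label{eqs}\\
&&\ddot f_\om+(\om^2+u)f_\om=0,\qquad f_\om(0)=1,\quad \dot f_\om(0)=-i\om,\label{eqf}\\
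&&u=2s+s^2+\gamma Q,\qquad Q=\int_m^\infty d\om\,w(\om)\,|f_\om|^2,\qquad
w=\frac{3\la^2}{2\pi^2}\,k\,n_k(0).\label{eqQ}
\end{eqnarray}
Here $n_k(0)$ is the initial occupation number. The Hartree factor is $\gamma=5/3$ in \cite{SADT} and $\gamma=1$ at large $N$. We allow any $\gamma\ge1$, and any $w\ge0$ with $\int\om^2w\,d\om<\infty$.

The Bogoliubov amplitudes $\alpha,\beta=\frac12(f_\om\pm i\dot f_\om/\om)$ obey
\begin{equation}
\dot\alpha=-i\om\alpha-\frac{iu}{2\om}(\alpha+\beta),\qquad
\dot\beta=i\om\beta+\frac{iu}{2\om}(\alpha+\beta).
\label{ab}
\end{equation}
For real $\om$ we have $|\alpha|^2-|\beta|^2=1$ and $n_k(t)=n_k(0)(1+2|\beta|^2)$. Direct differentiation shows that
\begin{equation}
\mathcal{E}=\frac{\dot s^2+m^2s^2}{2}+\frac{(2s+s^2+Q)^2}{4}+\frac{\gamma-1}{4}Q^2
+2\int d\om\,\om^2w|\beta|^2
\label{energy}
\end{equation}
is conserved. Each term is non-negative, and the last is the energy of the produced pions.

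The system is a locally Lipschitz perturbation of a linear one in the norm defined by $s^2+\dot s^2+\int w(\om^2|f_\om|^2+|\dot f_\om|^2)d\om$, and $\mathcal{E}$ bounds this norm. There is therefore a unique solution for all times, and $s$, $Q$, $u$ and their first derivatives stay bounded.

\section{Initial Conditions}

We write $w=\vartheta w_0$, where the profile $w_0$ is fixed and $\vartheta>0$ measures the density of the initial gas. With $Q_0=\int w\,d\om$, the gas displaces the minimum of the potential to $\bar s=-Q_0/M^2$ at leading order. The field is released from rest at a distance $\delta$ below this point:
\begin{equation}
x\equiv s-\bar s,\qquad x(0)=-\delta,\qquad \dot x(0)=0.
\end{equation}
Except in Result 1 below, we assume that
\begin{itemize}
\item the decay $\s\to2\pi$ is open, so that $\om_0\equiv M/2>m$;
\item $w_0$ is positive and continuously differentiable near $\om_0$;
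\item $\delta$ is sufficiently small, and $\vartheta\le G\delta$ for some fixed $G$, which may be large.
\end{itemize}
The constants $c,C>0$, and those implied by $O(\cdot)$, depend on $m,\gamma,w_0$ and $G$. They do not depend on $\delta$, $\vartheta$ or $t$. We define
\begin{equation}
\kappa=\delta^2+\delta\sqrt\vartheta=O(\delta^{3/2}),\qquad \ell=\ln(2+\delta/\vartheta).
\end{equation}

In \cite{SADT} the volume grows suddenly by a factor $\Lambda$. The occupation number becomes $n_k(0)=\Lambda^{-1}(e^{\om/T}-1)^{-1}$, and the potential energy of $\s$ is divided by $\Lambda$. Our assumptions then hold for all large $\Lambda$, with
\begin{equation}
\vartheta=\Lambda^{-1},\qquad \delta\sim\Lambda^{-1/2},\qquad \kappa\sim\Lambda^{-1},\qquad \ell\sim\ln\Lambda.
\label{scaling}
\end{equation}

\section{Non-Equilibrium Evolution}

The first result needs no small parameter. It concerns the effective squared pion mass $U=m^2+u$. A background is called reflectionless when it mixes no positive and negative frequencies; the precise definition is given in Appendix B.

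\medskip\noindent
{\bf Result 1 (any quench).} {\it Let $w>0$ almost everywhere, and let $s(0)$, $\dot s(0)$ be arbitrary. Every locally uniform limit $U_*$ of $U(t_j+\cdot)$, with $t_j\to\infty$, is reflectionless for $k>0$. In particular, a periodic $U_*$ has no amplification zone at $k>0$. Moreover $\liminf_{t\to\infty}U(t)\ge0$, so the spinodal instability also disappears.}
\medskip

To describe the spectrum we introduce
\begin{equation}
\Delta=\frac{\delta}{M},\qquad \Gamma=\frac{\pi w(\om_0)}{4M^2},\qquad g=\frac{\Gamma}{\Delta},\qquad
\om_c=\om_0-\frac{1}{4M}\left[\Big(4\gamma-1-\frac{2}{M^2}\Big)Q_0+{\rm P}\!\!\int\frac{w\,d\om}{\om^2-\om_0^2}\right],
\label{params}
\end{equation}
where P denotes the principal value. Under our assumptions $g$ is bounded. The energy of the produced pions, divided by the initial oscillation energy $M^2\delta^2/2$, has the distribution
\begin{equation}
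d\nu_t(\xi)=\frac{4\om^2w\,|\beta(t)|^2}{M^2\delta^2}\,d\om,\qquad \xi=\frac{\om-\om_c}{\Delta}.
\end{equation}

\noindent
{\bf Result 2 (decay of the oscillation).} {\it The solution satisfies}
\begin{equation}
\limsup_{t\to\infty}\big(|x|+|\dot x|\big)\le C\kappa,\qquad
\liminf_{t\to\infty}\nu_t(\mathbb{R})\ge1-C\kappa/\delta .
\label{res2}
\end{equation}

\noindent
{\bf Result 3 (shape of the peak).} {\it Define the probability density
\begin{equation}
p_g(\xi)=\frac{2}{\pi}\left[\im\sqrt{(\xi+ig)^2-1}-g\right]
=\int_{-1}^{1}d\xi'\;\frac{2}{\pi}\sqrt{1-\xi'^2}\;\frac{g/\pi}{(\xi-\xi')^2+g^2},
\label{shape}
\end{equation}
where the root has positive imaginary part. For every $\eta>0$ there are $\delta_\eta,c_\eta,C_\eta>0$ with the following property. If $\delta\le\delta_\eta$, then for all $0\le t\le c_\eta/\kappa$ outside a set of total length at most $C_\eta\ell/\delta$,
\begin{equation}
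\Big|\nu_t(X)-\int_Xp_g\,d\xi\Big|\le\eta\ \ \mbox{for every interval }X,\qquad
\dot x^2+M^2x^2\le2\eta M^2\delta^2 .
\label{res3}
\end{equation}}

The excluded times are a vanishing fraction of the whole window when $\delta\to0$ and $\delta\ln(1/\vartheta)\to0$, as in (\ref{scaling}). Their length cannot be reduced in order of magnitude when $g\to0$. Indeed, (\ref{ab}) and the bound $u=O(\delta)$ below give $|\beta|\le e^{C\delta t}$, so that $\nu_t([-2,2])\le Cg\,e^{C\delta t}$. The peak therefore needs a time of order $\delta^{-1}\ln(1/g)$ to form.

In the rest of this section we construct the nearly conserved quantity that fixes the shape (\ref{shape}). The proof of Result 3 is completed in Appendix A. Results 1 and 2 are proved in Appendix B.

\medskip\noindent
a) {\it Consequences of energy conservation.}
Since $\mathcal{E}=O(\delta^2)$, at all times
\begin{equation}
s,\ \dot s,\ Q,\ u=O(\delta),\qquad \int d\om\,\om^2w|\beta|^2=O(\delta^2).
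\label{apriori}
\end{equation}
For real $\om$ we have
\begin{equation}
|f_\om|^2=1+2|\beta|^2+2\re\alpha\bar\beta,\qquad
\partial_t|f_\om|^2=4\om\,\im\alpha\bar\beta,\qquad
\partial_t^2|f_\om|^2=-8\om^2\re\alpha\bar\beta-2u|f_\om|^2 .
\label{fder}
\end{equation}
The inequality $|\alpha|\le1+|\beta|$ and the Cauchy--Schwarz inequality give $\int\om w|\alpha\beta|\,d\om=O(\kappa)$. Hence $q\equiv Q-Q_0$ and $\dot q$ are $O(\kappa)$. With $u_0=2\bar s+\gamma Q_0$, equations (\ref{eqs}) and (\ref{eqQ}) then give
\begin{eqnarray}
&&\ddot x+M^2x=O(\kappa),\qquad u=u_0+2x+O(\kappa),\qquad \dot u=2\dot x+O(\kappa),\label{osc}\\
&&\dddot x=-(M^2+6\bar s+Q_0)\dot x-6x\dot x-\dot q+O(\delta\kappa).\label{third}
\end{eqnarray}
The last relation comes from differentiating the exact equation (\ref{eqs}). When (\ref{energy}) is expanded, the term linear in $x$ cancels by the choice of $\bar s$, leaving
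\begin{equation}
\frac{\dot x^2+M^2x^2}{M^2\delta^2}+\nu_t(\mathbb{R})=1+O(\kappa/\delta).
\label{balance}
\end{equation}

\medskip\noindent
b) {\it A nearly conserved quantity.}
Take a complex frequency $\zeta=\om_c+\Delta z$. Here $z$ lies in a fixed compact subset $K$ of the upper half-plane, on which the constants may also depend. We use the operator
\begin{equation}
L=\partial_t^3+4(\zeta^2+u)\,\partial_t+2\dot u ,
\end{equation}
which annihilates products of solutions of the mode equation at frequency $\zeta$ \cite{GD}. For any function $A(t)$,
\begin{equation}
I\equiv2A\ddot A-\dot A^2+4(\zeta^2+u)A^2\qquad\mbox{obeys}\qquad \dot I=2A\,LA .
\label{Idef}
\end{equation}
In integrable models one can solve $LA=0$, and the asymptotic state can be read from the conserved spectral function; we borrow this idea from \cite{Yuz}. Here we shall make $LA$ small. Define
\begin{equation}
A=D+B-4x-\frac{4x^2}{M^2},\qquad
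B=\int\frac{w|f_\om|^2\,d\om}{\om^2-\zeta^2},\qquad
D=4\zeta^2-M^2+\Big(4\gamma-1-\frac{2}{M^2}\Big)Q_0 .
\label{Adef}
\end{equation}
The constant $D$ is $O(\delta)$. Since $L|f_\om|^2=4(\zeta^2-\om^2)\partial_t|f_\om|^2$, we have exactly $LB=-4\dot q$. From (\ref{osc}) and (\ref{third}),
\begin{equation}
LD=4D\dot x+O(\delta\kappa),\qquad
Lx=D\dot x+6x\dot x-\dot q+O(\delta\kappa),\qquad
Lx^2=-6M^2x\dot x+O(\delta\kappa).
\end{equation}
All the explicit terms cancel in the combination (\ref{Adef}), so that
\begin{equation}
LA=O(\delta\kappa).
\label{LA}
\end{equation}

Next we bound $A$ itself. The smoothness of $w_0$ near $\om_0$ gives
\begin{equation}
B_0\equiv\int\frac{w\,d\om}{\om^2-\zeta^2}
={\rm P}\!\!\int\frac{w\,d\om}{\om^2-\om_0^2}+\frac{i\pi w(\om_0)}{M}+O\Big(\vartheta\delta\ln\frac1\delta\Big).
\end{equation}
The error is $O(\kappa)$, and so by (\ref{params})
\begin{equation}
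D+B_0=4\delta\,(z+ig)+O(\kappa).
\label{DB}
\end{equation}
We also have $|\om^2-\zeta^2|\ge c\delta$ and $\int\om^2w\,|\om^2-\zeta^2|^{-2}d\om\le C\vartheta/\delta\le C$. With (\ref{apriori}) and the Cauchy--Schwarz inequality, these imply
$\int\om^2w\,(|\beta|+|\beta|^2)\,|\om^2-\zeta^2|^{-1}d\om=O(\delta)$.
By (\ref{fder}), $A$, $\dot A$ and $\ddot A$ are therefore $O(\delta)$, and
\begin{equation}
I(t)=I(0)+O(\delta^2\kappa t).
\label{drift}
\end{equation}

\medskip\noindent
c) {\it Relation to the spectrum.}
Introduce the Stieltjes transform $S_t(z)=\int d\nu_t(\xi)/(\xi-z)$ and the slowly varying part $A_0=A+\ddot A/4\zeta^2$. Equation (\ref{fder}) gives
\begin{equation}
B+\frac{\ddot B}{4\zeta^2}=B_0+2\int\frac{w|\beta|^2d\om}{\om^2-\zeta^2}
-\frac{2}{\zeta^2}\int d\om\,w\,\re\alpha\bar\beta-\frac{uB}{2\zeta^2}.
\end{equation}
The last two terms are $O(\kappa)$, as is the contribution of $x$ and $x^2$ to $A_0$. The second term equals
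\[
\delta^2\int\frac{d\nu_t}{\om-\zeta}\;\frac{M^2}{2\om^2(\om+\zeta)}=2\delta S_t(z)+O(\delta^2),
\]
because the last factor in the integrand is $2/M+O(|\om-\zeta|)$. Thus
\begin{equation}
A_0=4\delta\left[z+ig+\tfrac12S_t(z)\right]+O(\kappa).
\label{A0}
\end{equation}
We can rewrite (\ref{Idef}) as $I=4\zeta^2[A_0^2-(A-A_0)^2]-\dot A^2+4uA^2$. At $t=0$ we have $S_0=0$, $\dot A=0$ and $A-A_0=4\delta+O(\kappa)$. Together with (\ref{drift}) this yields
\begin{equation}
\frac{I(t)}{64\zeta^2\delta^2}=(z+ig)^2-1+O(\kappa/\delta+\kappa t).
\label{Ivalue}
\end{equation}

If $I$ reduces to $4\zeta^2A_0^2$, then (\ref{A0}) and (\ref{Ivalue}) force $S_t$ to be close to
\begin{equation}
S^g(z)=2\left[\sqrt{(z+ig)^2-1}-(z+ig)\right].
\end{equation}
This is the Stieltjes transform of the semicircle evaluated at $z+ig$, and hence the Stieltjes transform of $p_g$. Appendix A proves that the reduction does take place. It also gives a rate: for $z\in K$ and $t_1\le1/\kappa$,
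\begin{equation}
\frac{1}{t_1}\int_0^{t_1}dt\,|S_t(z)-S^g(z)|^2\le C\left[\frac{\ell}{\delta t_1}+\Big(\frac{\kappa}{\delta}+\kappa t_1\Big)^2\right].
\label{rate}
\end{equation}

\section{Results and Discussion}

We now restore physical units. The number of produced pions has the distribution $d\nu_t/\om$, up to normalisation. The factor $1/\om$ is bounded, and becomes constant across the peak as $\delta\to0$. In the sense of Result 3, the number of produced pions per unit volume is therefore
\begin{equation}
\frac{dN}{d\om}\simeq\frac{m_\s v^2\delta^2}{\Delta}\;p_g\Big(\frac{\om-\om_c}{\Delta}\Big),\qquad
\Delta=\frac{\la^2v^2\delta}{m_\s},\qquad
\Gamma=\frac{3\la^4v^2k_*\,n_{k_*}(0)}{8\pi m_\s^2},
\label{phys}
\end{equation}
with $k_*=\sqrt{m_\s^2/4-m_\pi^2}$. Averaged over bins of width comparable to $\Delta$, the occupation number is
\begin{equation}
\frac{n_k(t)}{n_k(0)}\simeq\frac{1}{\Gamma}\,\im\sqrt{(\om-\om_c+i\Gamma)^2-\Delta^2}.
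\end{equation}
The Hartree factor $\gamma$ enters only through the small shift of the centre $\om_c$.

The formula connects two regimes.\\
a) For large $g$ it approaches a Breit--Wigner curve. Setting $n_{k_*}(0)=1/2$ in (\ref{phys}) makes $4\Gamma$ equal to the tree-level width of $\s\to\pi\pi$, which checks the normalisation.\\
b) For small $g$ it approaches a semicircle. The Floquet exponent of the linear problem is $\mu(\om)=\sqrt{\Delta^2-(\om-\om_c)^2}$, so the linear stage produces an ever narrower peak proportional to $e^{2\mu t}$. After saturation the spectrum is proportional to $\mu(\om)$ itself. It fills the whole amplification zone and is independent of the initial density.

The quench of \cite{SADT} belongs to the second regime. We take their values $m_\s=600$ MeV, $m_\pi=139$ MeV, $T=140$ MeV, $\la^2\simeq20$ and $\s=0.1v$ before the expansion, and fix $\la v$ from the two masses. At leading order in $1/\Lambda$ the formulas give
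\begin{equation}
k_*\simeq266\ {\rm MeV},\qquad \delta\simeq\frac{0.52}{\sqrt\Lambda},\qquad
\Delta\simeq\frac{150\ {\rm MeV}}{\sqrt\Lambda},\qquad
\Gamma\simeq\frac{40\ {\rm MeV}}{\Lambda}.
\end{equation}
The occupation number at the centre of the peak is enhanced by $1/g\simeq3.7\sqrt\Lambda$. The zone is centred on $\om^2=m_\s^2/4$. The approximate zone of \cite{SADT} is centred on $\la^2v^2/2$, which is lower by $m_\pi^2/4$.

By Result 2, the amplitude of $\s$ falls from order $\Lambda^{-1/2}$ to at most order $\Lambda^{-1}$, and stays there. Any permanent exchange of energy between the two fields is thus confined to a vanishing fraction of the initial energy. For large $\Lambda$, nothing beyond the Hartree equations is needed for the oscillation to decay.

These conclusions have limits. Results 2 and 3 are asymptotic, and we have not computed their constants. They therefore do not settle the cases $\Lambda\le3.375$ integrated in \cite{SADT}, for which we have only Result 1. Result 3 does not exclude brief revivals of the oscillation, and does not determine the spectrum beyond times of order $1/\kappa$. Finally, the initial conditions of \cite{SADT} omit the zero-point term. At weak coupling our hypotheses allow it to be included in $w$, with a cutoff. At $\la^2\simeq20$ it would give $\Gamma\simeq150$ MeV, which is not small, and (\ref{phys}) suggests that the peak would then be much broader.

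\section{Conclusions}

We have followed the Hartree dynamics of a chiral quench through the nonlinear stage, with a non-zero pion mass. For any quench, the back-reaction makes the late-time pion mass reflectionless. For a large expansion factor it converts almost all of the oscillation energy into pions, and the peak found numerically in \cite{SADT} takes the explicit form (\ref{shape}). The proof combines a nearly conserved spectral function with a bound on the total pair production that the available energy allows. The shape of the peak at moderate $\Lambda$, and the effect of pion collisions on it, remain open.

\section*{Appendix A}

Here we prove (\ref{rate}) and Result 3. Fix $\rho>0$ such that $w_0$ is positive and continuously differentiable on $[\om_0-2\rho,\om_0+2\rho]\subset(m,\infty)$.

\medskip\noindent
{\it Step 1: pair production at complex frequency.}
Let $F$ solve (\ref{eqf}) with $\om$ replaced by a complex $\zeta$ in the half-disc $|\zeta-\om_0|\le\rho$, $\im\zeta\ge0$. Define $\alpha,\beta$ as before, so that $F=\alpha+\beta$, and put $r=\beta/\alpha$ and $J=|\alpha|^2-|\beta|^2$. From (\ref{ab}),
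\begin{equation}
\dot J=2\,\im\zeta\,(|\alpha|^2+|\beta|^2)-\frac{u\,\im\zeta}{|\zeta|^2}|F|^2
\ge2(1-C\delta)\,\im\zeta\,(|\alpha|^2+|\beta|^2).
\label{Jdot}
\end{equation}
Hence $J\ge1$ and $|r|<1$, and neither $\alpha$ nor $F$ vanishes. Since $|\alpha|^2+|\beta|^2\ge(1+2|r|^2)J$,
\begin{equation}
\ln|\alpha(t)|^2\ge\ln J(t)\ge2(1-C\delta)\,\im\zeta\left(t+2\int_0^t|r|^2dt'\right).
\label{lower}
\end{equation}

We bound the left side from above by an argument in the spirit of the trace-formula method of Deift and Killip \cite{DK}. At fixed $t$, the function $H(\zeta)=\ln|\alpha\,e^{i\zeta t}|^2$ is harmonic in the half-disc. Equation (\ref{ab}) shows that $|\alpha|+|\beta|$ grows at a rate of at most $\im\zeta+|u|/|\zeta|$, so $H\le C\delta t$ throughout. On the diameter, $H=\ln(1+|\beta|^2)\ge0$. There $w\ge c\vartheta$, so (\ref{apriori}) gives $\int|\beta|^2d\om\le C\delta^2/\vartheta$.

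Now take $\zeta=\om_c+\Delta z$ with $z\in K$. Seen from this point, the semicircular arc has harmonic measure $O(\delta)$. On the diameter, harmonic measure is dominated by the Poisson measure of the half-plane, which has total mass one and density at most $C/\delta$. Jensen's inequality gives
\begin{equation}
H(\zeta)\le C\delta^2t+\ln(1+C\delta/\vartheta).
\end{equation}
Comparing with (\ref{lower}), and using $c\delta\le\im\zeta\le C\delta$, we find
\begin{equation}
\int_0^{t_1}|r|^2dt\le C\ell/\delta\qquad\mbox{for }t_1\le1/\kappa\le1/\delta^2 .
\label{rbound}
\end{equation}

\medskip\noindent
{\it Step 2: reduction of $I$.}
Put $y=\dot F/F=-i\zeta(1-r)/(1+r)$, which obeys $\dot y+y^2+\zeta^2+u=0$, and define
\begin{equation}
P=\dot A-2yA,\qquad Z=\ddot A-2y\dot A+2(y^2+\zeta^2+u)A .
\end{equation}
Substitution verifies the two identities
\begin{equation}
I=2AZ-P^2,\qquad \partial_t(F^2Z)=F^2\,LA .
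\label{ident}
\end{equation}
By (\ref{Jdot}), $\int_0^t|F|^2dt'\le CJ(t)/\delta$. Since $Z(0)=O(\delta)$, equations (\ref{LA}) and (\ref{ident}) give $|F^2Z|\le C(\delta+\kappa J)$.

Consider a time at which $|r|\le1/2$. Then $|F|^2\ge J/4$, and $J\ge e^{c\delta t}$ by (\ref{lower}). Hence
\begin{equation}
|Z|\le C(\delta e^{-c\delta t}+\kappa).
\end{equation}
At such a time $y=-i\zeta+O(|r|)$, so that $Z-2i\zeta P=4\zeta^2A_0+O(\delta|r|+\delta^2)$. Eliminating $P$ from the first identity in (\ref{ident}), we get
\begin{equation}
I=4\zeta^2A_0^2+O(\delta|Z|+\delta^2|r|+\delta^3).
\end{equation}
With (\ref{A0}) and (\ref{Ivalue}) this becomes
\begin{equation}
\left(z+ig+\tfrac12S_t\right)^2-\left(z+ig+\tfrac12S^g\right)^2=O(\epsilon),\qquad
\epsilon=|r|+e^{-c\delta t}+\kappa/\delta+\kappa t .
\end{equation}
Both brackets have imaginary part at least $\im z$, so their sum is bounded away from zero. Therefore
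\begin{equation}
|S_t(z)-S^g(z)|\le C\epsilon .
\label{point}
\end{equation}
This also holds when $|r|>1/2$, because both transforms are bounded on $K$ by (\ref{balance}). Equations (\ref{rbound}) and (\ref{point}) prove (\ref{rate}).

\medskip\noindent
{\it Step 3: from the transform to energy bins.}
Let $K$ be the segment $\im z=1$, $|\re z|\le1$. We claim that for each $\eta$ there is an $\eta'>0$, uniform for bounded $g$, with the following property. If a positive measure $\nu$ has mass at most $1+\eta'$, and its transform is within $\eta'$ of $S^g$ in $L^2(K)$, then $\nu$ satisfies the first inequality of (\ref{res3}).

Suppose not, and take a sequence of counterexamples with $\eta'\to0$. Along a subsequence $g$ converges, and the measures converge vaguely. The transform of the limit equals $S^g$ on $K$, and hence everywhere, so the limit is $p_g\,d\xi$. This has mass one, so no mass escapes to infinity. It has no atoms, so the convergence is uniform over intervals. Since $p_g$ depends continuously on $g$ in $L^1$, we have a contradiction.

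Now choose $\eta''>0$ small compared with $\eta'$. Remove the times at which $\int_K|r|^2|dz|>\eta''^2$, and those at which $e^{-c\delta t}>\eta''$. By (\ref{rbound}), the removed times in $[0,1/\kappa]$ have total length at most $C_\eta\ell/\delta$. Take $\delta$ so small that $\kappa/\delta\le\eta''$. At the remaining times $t\le\eta''/\kappa$, equations (\ref{balance}) and (\ref{point}) show that $\nu_t$ meets the hypotheses of the claim. This proves the first inequality of (\ref{res3}). The second follows from it and (\ref{balance}), on taking $X=\mathbb{R}$.

\section*{Appendix B}

We regard (\ref{eqf}) as a Schr\"odinger equation in the variable $t$, with potential $-U$ and energy $E=k^2$. For a bounded potential on the whole line and $\im E\ne0$, let $\psi_\pm$ be the solutions that are square integrable at $\pm\infty$. The potential is {\it reflectionless} on a set if, almost everywhere on it, the boundary values of $\dot\psi_+/\psi_+$ and $\dot\psi_-/\psi_-$ at $E+i0$ are complex conjugates.

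We use the following published theorems. In them $\Sigma_{ac}$ is the essential support of the absolutely continuous spectrum of a bounded potential on $(0,\infty)$, and $\mathsf{T}_E(t)$ is its transfer matrix.
\begin{itemize}
\item[(i)] Almost every $E$ with $\liminf_{t\to\infty}t^{-1}\int_0^t\|\mathsf{T}_E\|^2dt'<\infty$ lies in $\Sigma_{ac}$ (\cite{LS}, Sec.~3).
\item[(ii)] Every limit of translates of the potential, with shifts tending to infinity, is reflectionless on $\Sigma_{ac}$ (\cite{Remling}, Theorem 4.1).
\item[(iii)] If a potential is reflectionless on an open interval, then $\dot\psi_+/\psi_+$ for $\im E>0$ and $\dot\psi_-/\psi_-$ for $\im E<0$ join into one function that is holomorphic across the interval (\cite{HMR}, Sec.~1).
\item[(iv)] If the potential $-U$ has $\Sigma_{ac}\supset(0,\infty)$, then $\liminf_{t\to\infty}\int U(t+t')\varphi(t')dt'\ge0$ for every continuous $\varphi\ge0$ of compact support (\cite{HMR}, Sec.~1).
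\end{itemize}

\medskip\noindent
{\it Proof of Result 1.}
By (\ref{energy}), the integral $\int w(\om^2|f_\om|^2+|\dot f_\om|^2)d\om$ is bounded in time. The real and imaginary parts of $f_\om$ form a fundamental system of solutions. Fatou's lemma and (i) then show that $\Sigma_{ac}$ contains almost every $k^2$ at which $w>0$.

If $w>0$ almost everywhere, (ii) shows that every $U_*$ is reflectionless on $(0,\infty)$. Its spectrum then contains $(0,\infty)$, which for periodic $U_*$ means that there is no instability band there. Since $\dot U$ is bounded, (iv) gives $\liminf U\ge0$.

\medskip\noindent
{\it Proof of Result 2.}
Choose $t_j\to\infty$ along which $|x|+|\dot x|$ tends to its upper limit. By the Arzel\`a--Ascoli theorem, a subsequence of the translates of $x,\dot x,\ddot x$ and $u$ converges locally uniformly. We denote the limits by the same letters. They satisfy $\|u\|_\infty\le C\delta$ and the first two relations of (\ref{osc}) on the whole time axis.

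By the preceding proof and (iii), there is a function $y(\zeta,t)$ that is holomorphic in $|\zeta-\om_0|<2\rho$ and equals $\dot\psi_\pm/\psi_\pm$ at $E=\zeta^2-m^2$ for $\pm\im\zeta>0$. Off the real axis, $b=y-i\zeta$ obeys
\begin{equation}
\dot b+2i\zeta b=-u-b^2 .
\label{ric}
\end{equation}

We first show that $b=O(\delta)$. Consider $|\zeta-\om_0|\le\rho$ with $\im\zeta>0$; the lower half-disc is treated by reversing time.

If $(\im\zeta)^2\ge2\|u\|_\infty$, the map $b\mapsto\int_t^\infty e^{2i\zeta(t'-t)}(u+b^2)\,dt'$ is a contraction of the ball $\|b\|_\infty\le\|u\|_\infty/\im\zeta$. Its fixed point solves (\ref{ric}) and gives a solution of the mode equation that decays at $+\infty$. It is therefore our $b$, and $|b|\le C\delta/\im\zeta$.

For smaller $\im\zeta$ we use the relations
\[
\im y=\frac{\im(\zeta^2)}{|\psi_+(t)|^2}\int_t^\infty|\psi_+|^2dt',\qquad
|\dot\psi_+(t)|^2\le C\int_t^{t+1}|\psi_+|^2dt' ,
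\]
the second of which holds because the potential is bounded. They give $|y|^2\le C|y|/\im\zeta$, and so $|b|\le C/\im\zeta$.

In both cases $|\im\zeta|^3|b|\le C\delta$. On the circle $|\zeta-\om_0|=\rho$, the polynomial $\phi=(\zeta-\om_0)^2-\rho^2$ has modulus $2\rho|\im\zeta|$. The maximum principle applied to $\phi^3b$ now gives $b=O(\delta)$ for $|\zeta-\om_0|\le\rho/2$, uniformly in $t$.

Next put $a=\dot x+iMx$, so that $\dot a=iMa+O(\kappa)$ and $u=u_0+(a-\bar a)/(iM)+O(\kappa)$. Define
\begin{equation}
\tilde b=b+\frac{u_0}{2i\zeta}-\frac{a}{M(2\zeta+M)}+\frac{\bar a}{M(2\zeta-M)} .
\end{equation}
On the circle $|\zeta-\om_0|=\rho/2$, away from its two real points, (\ref{ric}) gives $(\partial_t+2i\zeta)\tilde b=O(\kappa)$. Since $\tilde b$ is bounded on the whole time axis, it follows that $|\tilde b|\le C\kappa/|\im\zeta|$.

We multiply $\tilde b$ by $(\zeta-\om_0)^2-\rho^2/4$, which has modulus $\rho|\im\zeta|$ on this circle, and integrate around the circle. The integral is $O(\kappa)$. The only singularity inside is the pole at $\zeta=\om_0$, with residue $-\rho^2\bar a/(8M)$. Hence $a=O(\kappa)$, which is the first statement of (\ref{res2}). The second follows from (\ref{balance}).

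\end{document}
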